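\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\proof}{{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\Th}{\Theta}
\newcommand{\tm}{T_{max}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\osc}{\operatorname{osc}}
\allowdisplaybreaks

\begin{document}
\title{Small energy, large data and blow-up\\ in a model for thermoacoustics in a standard linear solid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Neumann problem in a bounded interval for
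\[
\left\{\begin{array}{l}
\tau u_{ttt}+\alpha u_{tt}=b\big(\gamma(\Th)u_{xt}\big)_x+\big(\gamma(\Th)u_x\big)_x,\\[1mm]
\Th_t=D\Th_{xx}+b\gamma(\Th)u_{xt}^2,
\end{array}\right.
\]
in the dissipative range $\alpha b>\tau$. Black and Winkler obtained global, exponentially stabilizing solutions when $(u_{0xx},(u_{0t})_{xx},(u_{0tt})_x)$ is small in $L^2$ and $(\Th_{0x},\Th_{0xx})$ is small in $L^\infty$.

We show that for every positive $\gamma\in C^2$ and arbitrarily large $\Th_0$, it suffices that the mechanical energy
\[
\io u_{0x}^2+\io (u_{0t})_x^2+\io u_{0tt}^2
\]
be small. This remaining condition cannot be dropped: if $\gamma$ is nondecreasing with $\int_0^\infty\frac{d\xi}{\gamma(\xi)}<\infty$, then every solution for which $\io u_{0x}^2$ exceeds a fixed number blows up in finite time. For a class of decreasing $\gamma$, on the other hand, we prove global existence and exponential stabilization without any restriction on the size of the data.
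\end{abstract}

\section{Introduction}

Sound travelling through a viscoelastic solid turns mechanical energy into heat, and this heat alters the stiffness of the material. For a solid of Zener type, Claes and Winkler \cite{CW} derived a model of this feedback which leads to the problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
\tau u_{ttt}+\alpha u_{tt}=b\big(\gamma(\Th)u_{xt}\big)_x+\big(\gamma(\Th)u_x\big)_x, & x\in\Om,\ t>0,\\[1mm]
\Th_t=D\Th_{xx}+b\gamma(\Th)u_{xt}^2, & x\in\Om,\ t>0,\\[1mm]
u_x=\Th_x=0, & x\in\pa\Om,\ t>0,\\[1mm]
(u,u_t,u_{tt},\Th)(x,0)=(u_0,u_{0t},u_{0tt},\Th_0)(x), & x\in\Om,
\end{array}\right.
\end{equation}
for the displacement $u$ and the temperature $\Th$. For constant $\gamma$ the first equation is the Moore--Gibson--Thompson equation, which is exponentially stable in the range $\alpha b>\tau$ (\cite{KLM,DP}).

Local solvability of \eqref{0} is treated in \cite{CW,FW}, and that of an extended model in \cite{F}. The only global result known to us is due to Black and Winkler \cite{BW}. For $\alpha b>\tau$ it asserts global existence and exponential stabilization, provided that
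\begin{equation}\label{BW}
\io u_{0xx}^2+\io(u_{0t})_{xx}^2+\io(u_{0tt})_x^2
\qquad\mbox{and}\qquad
\|\Th_{0x}\|_{L^\infty(\Om)}+\|\Th_{0xx}\|_{L^\infty(\Om)}
\end{equation}
are small in dependence on a bound for $\|\Th_0\|_{L^\infty(\Om)}$.

More is known for the Kelvin--Voigt relative of \eqref{0}, in which $\tau=0$. There, Winkler \cite{W} found finite-time blow-up for superlinear $\gamma$, while Meyer and Winkler \cite{MW} constructed global large-data solutions for certain concave nondecreasing $\gamma$. Both works use that the mechanical equation is then parabolic, which fails when $\tau>0$.

\medskip\noindent
{\bf Main results.}\quad
We ask how much of the smallness in \eqref{BW} is really needed. Throughout, $\Om=(0,L)$, the numbers $D,\tau,\alpha,b$ are positive, and
\begin{equation}\label{gamma}
\alpha b>\tau,\qquad \gamma\in C^2([0,\infty)),\qquad \gamma>0 \mbox{ on } [0,\infty).
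\end{equation}
With the index $N$ indicating homogeneous Neumann conditions, we assume as in \cite{BW} that
\begin{equation}\label{init}
\left\{\begin{array}{l}
u_0,u_{0t}\in W^{2,2}_N(\Om),\quad u_{0tt}\in W^{1,2}(\Om),\quad 0\le\Th_0\in W^{2,\infty}_N(\Om),\\[1mm]
\io u_0=\io u_{0t}=\io u_{0tt}=0.
\end{array}\right.
\end{equation}
The last line is only a normalization, because the mean of $u$ solves a decoupled ODE. Problem \eqref{0} then has a unique strong solution on a maximal interval $[0,\tm)$; see Lemma \ref{loc}.

Our first result removes all smallness of the temperature and lowers the mechanical condition by one derivative.

\begin{theo}\label{T1}
Assume \eqref{gamma}. For each $\Lambda>0$ there exist $\nu>0$ and $\kappa>0$, depending only on $\Lambda,L,D,\tau,\alpha,b$ and $\gamma$, with the following property. If \eqref{init} holds with $\|\Th_0\|_{W^{1,2}(\Om)}\le\Lambda$ and
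\begin{equation}\label{small}
\io u_{0x}^2+\io(u_{0t})_x^2+\io u_{0tt}^2\le\nu,
\end{equation}
then $\tm=\infty$, and there are $C>0$ and $\Th_\infty\ge0$, depending on the data, such that
\begin{equation}\label{dec}
\io u_{xx}^2+\io u_{xxt}^2+\io u_{xtt}^2+\|\Th(\cdot,t)-\Th_\infty\|_{L^\infty(\Om)}\le Ce^{-\kappa t}
\qquad\mbox{for a.e. } t>0.
\end{equation}
\end{theo}

By the Poincar\'e inequality, smallness of the quantities in \eqref{BW} implies these hypotheses. Here, however, all those quantities may be arbitrarily large.

One would like to dispense with \eqref{small} as well. For general $\gamma$ this is impossible.

\begin{theo}\label{T2}
Assume \eqref{gamma}, and suppose that $\gamma$ is nondecreasing with $\int_0^\infty\frac{d\xi}{\gamma(\xi)}<\infty$. Then for each $T>0$ there exists $K_T>0$ such that for all data fulfilling \eqref{init} and
\[
\io u_{0x}^2\ge K_T,
\]
we have $\tm\le T$ and $\int_0^{\tm}\io\Th_t^2=\infty$.
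\end{theo}

The threshold does not depend on $u_{0t}$, $u_{0tt}$ or $\Th_0$. Moreover, the functions $u_0=\frac Aj\cos\frac{j\pi x}L$ tend to zero in $W^{\sigma,2}(\Om)$ for each $\sigma<1$ as $j\to\infty$, and yet they all lead to blow-up if $A$ is large. Hence the $W^{1,2}$ norm of $u_0$ in Theorem \ref{T1} cannot be replaced by any lower norm in this scale.

For a class of materials which soften when heated, no smallness is needed at all.

\begin{theo}\label{T3}
In addition to \eqref{gamma}, suppose that $\gamma\in C^3([0,\infty))$, that $\gamma'<0$ and $\inf\gamma>0$, and that
\begin{equation}\label{conc}
\Big(\frac{\gamma}{|\gamma'|}\Big)^\theta \mbox{ is concave on $[0,\infty)$ for some } \theta>\frac12.
\end{equation}
Then for all data fulfilling \eqref{init} we have $\tm=\infty$, and \eqref{dec} holds with some $C>0$, $\kappa>0$ and $\Th_\infty\ge0$.
\end{theo}

\noindent{\bf Remark.}\quad
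i) Theorem \ref{T3} applies to
\[
\gamma(\xi)=\gamma_\infty+A(1+\lambda\xi)^{-\sigma}
\qquad\mbox{for all } \gamma_\infty,A,\lambda>0 \mbox{ and } \sigma\in(0,1).
\]
Indeed, $\gamma/|\gamma'|$ is then a multiple of $f(s)=\gamma_\infty s^{\sigma+1}+As$, where $s=1+\lambda\xi$. Since $(\sigma+1)ff''\le\sigma f'^2$, we may take $\theta=\frac1{1+\sigma}$.

ii) We do not obtain a classification of all $\gamma$. The large-data problem remains open for nonconstant nondecreasing $\gamma$ of at most linear growth, and for decreasing $\gamma$ which tend to zero or violate \eqref{conc}. We also do not decide whether $\Th$ itself is unbounded in Theorem \ref{T2}, or whether $\nu$ can be chosen in terms of $\|\Th_0\|_{L^\infty(\Om)}$ instead of $\|\Th_0\|_{W^{1,2}(\Om)}$.

\medskip\noindent
{\bf Main ideas.}\quad
The argument in \cite{BW} keeps $\Th_x$, $\Th_{xx}$ and $\Th_t$ small in $L^\infty$. We show instead that boundedness of $\Th$ and mere finiteness of $\iint\Th_t^2$ already imply global existence and \eqref{dec} (Proposition \ref{crit}). The reason is that the heat source consists of two kinds of terms. Products of waves with different speeds are square integrable in space-time, while the time derivative of the square of a single wave is a spatial derivative up to lower order terms. Our norms along characteristics, and the use of non-concentration in Proposition \ref{crit}, are in the spirit of Candy's treatment of the Thirring model \cite{C}.

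Theorem \ref{T1} then follows by a continuity argument. For Theorem \ref{T2} we borrow from \cite{W} the bound for $\iint u_{xt}^2$, and the observation that it nearly freezes the strain. In place of the viscous estimate used there, we average the stress in time and iterate on shrinking cylinders. Theorem \ref{T3} rests on an energy which includes the temperature gradient. Its indefinite term is controlled through the sign of the heat source, and it is supplemented by a version of the classical sidewise energy estimate (cf.\ \cite{Z}).

\section{Local solutions and a first-order system}

We use the following result from \cite[Theorem 1.1 and Definition 2.1]{CW}.

\begin{lem}\label{loc}
Assume \eqref{gamma} and \eqref{init}. Then there exist $\tm\in(0,\infty]$ and a unique pair $(u,\Th)$ with $\Th\ge0$ and
\[
\begin{array}{l}
u,u_t\in C^0([0,\tm);C^1(\bom))\cap L^\infty_{loc}([0,\tm);W^{2,2}_N(\Om)),\\[1mm]
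u_{tt}\in C^0(\bom\times[0,\tm))\cap L^\infty_{loc}([0,\tm);W^{1,2}(\Om)),\\[1mm]
\Th\in C^0([0,\tm);C^1(\bom))\cap C^{2,1}(\bom\times(0,\tm))\cap W^{1,\infty}_{loc}(\bom\times[0,\tm)),
\end{array}
\]
which solves \eqref{0}, the first equation weakly and the second classically. If $\tm<\infty$, then
\begin{equation}\label{ext}
\limsup_{t\nearrow\tm}\Big\{\|u_t\|_{W^{2,2}(\Om)}+\|u_{tt}\|_{W^{1,2}(\Om)}+\|\Th\|_{W^{2,\infty}(\Om)}\Big\}=\infty.
\end{equation}
\end{lem}

By \eqref{init}, the functions $u$, $u_t$ and $u_{tt}$ have mean zero at all times. We set
\[
p:=bu_{tt}+\frac{\alpha b}{\tau}u_t,\qquad q:=u_x+bu_{xt},\qquad z:=u_x,\qquad r:=q-z,
\]
as well as
\[
c:=\sqrt{\frac{b\gamma}{\tau}},\qquad \ell:=\ln c,\qquad \mu:=\frac\alpha\tau-\frac1b>0,\qquad a:=\frac\tau{b^2}.
\]
Functions of the temperature are evaluated at $\Th$, and primes denote derivatives with respect to the temperature; thus $c_x=c'(\Th)\Th_x$. Then \eqref{0} becomes
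\begin{equation}\label{sys}
p_t=(c^2q)_x,\qquad q_t=p_x-\mu r,\qquad bz_t=r,\qquad \Th_t=D\Th_{xx}+h,\qquad h:=ac^2r^2,
\end{equation}
with $q=z=\Th_x=0$ on $\pa\Om$ and $\io p=0$.

Since $h_x\in L^\infty_{loc}([0,\tm);L^2(\Om))$, the heat equation for $\Th_x$ yields $\Th_{xt}\in L^2_{loc}(\bom\times[0,\tm))$. This regularity suffices for all computations below, differential relations being understood almost everywhere. We write $\|\cdot\|_s$ for spatial $L^s$ norms, and for time intervals $I$ we let
\[
E(t):=\io(p^2+q^2+z^2),\qquad m(I):=\|\Th_t\|_{L^2(\Om\times I)}.
\]
Constants may always depend on $L,D,\tau,\alpha,b$ and $\gamma$.

The sign of $h$ allows us to control $\Th_x$ by $\Th_t$.

\begin{lem}\label{osc}
We have $D\|\Th_x\|_\infty\le\|\Th_t\|_1$. Moreover, for each bounded interval $I\subset(0,\tm)$,
\begin{equation}\label{osc1}
\int_I\|\Th_x\|_\infty^2\le Cm(I)^2
\qquad\mbox{and}\qquad
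\osc_{\Om\times I}\Th\le C\big(|I|^{\frac12}+|I|^{-\frac12}\big)m(I).
\end{equation}
\end{lem}
\proof
Integrating $D\Th_{xx}\le\Th_t$ over $(0,x)$ and over $(x,L)$ gives the first two inequalities.

For $s\in(0,1]$, let $Q=J\times I'\subset\Om\times I$ be a rectangle with $|J|=sL$ and $|I'|=s^{3/2}|I|$. The mean oscillation of $\Th$ over $Q$ is at most
\[
\frac{|J|}{|Q|}\iint_Q|\Th_x|+\frac{|I'|}{|Q|}\iint_Q|\Th_t|
\le Cs^{\frac14}\big(|I|^{-\frac12}+|I|^{\frac12}\big)m(I).
\]
We sum this over nested rectangles with $s=2^{-j}$, $j\ge0$, which shrink to a given point.
\qed

The condition $\mu>0$ provides a Lyapunov functional at the level of $E$. It is a lower order counterpart of the one in \cite{BW}.

\begin{lem}\label{lyap}
Suppose that $0<c_1\le c(\Th)\le c_2$ in $\Om\times(0,T)$, and let $\Pi(x,t):=\int_0^xp(y,t)dy$. There are $\eta,\kappa_0,C>0$, depending only on $c_1$ and $c_2$, such that
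\[
H:=\frac12\io\big(p^2+c^2q^2+\mu bc^2z^2\big)+\eta\io\Pi\,(q-2z)
\]
satisfies $E/C\le H\le CE$ and
\begin{equation}\label{H}
H'+\kappa_0H\le\io cc_t\,(q^2+\mu bz^2)\qquad\mbox{in }(0,T).
\end{equation}
\end{lem}
\proof
We have $\Pi=0$ on $\pa\Om$, $\Pi_t=c^2q$ and $q(q-2z)=r^2-z^2$. Hence by \eqref{sys},
\[
H'=\io cc_t(q^2+\mu bz^2)-(\mu-\eta)\io c^2r^2-\eta\io(p^2+c^2z^2)-\eta\Big(\mu+\frac2b\Big)\io\Pi r.
\]
Since $\|\Pi\|_2\le L\|p\|_2$, Young's inequality gives the claims for small $\eta$.
\qed

\section{A conditional decay property of the mechanical energy}\label{s3}

In this section we suppose that for some $T\in(0,\tm]$ and $M,K>0$,
\begin{equation}\label{hyp}
\Th\le M\mbox{ in }\Om\times(0,T)\qquad\mbox{and}\qquad m((0,T))\le K.
\end{equation}
Constants may depend on $M$ and $K$, but not otherwise on $T$ or the solution. We write $O(f)$ for a function bounded pointwise by $C|f|$. By $I=(t_0,t_1)$ we denote an interval with $0\le t_0<t_1<T$ and $|I|\le2$.

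We extend $p$ and $\Th$ evenly, and $q$ and $z$ oddly, to $\T:=\mathbb R/2L\mathbb Z$, where \eqref{sys} remains valid. In this section and the next, norms are taken over $\T$. Let
\[
\wt f(x,t):=f(-x,t),\qquad \pa_\pm:=\pa_t\pm c\pa_x,\qquad \rho:=c^{-\frac12}(p+cq).
\]
Then $\wt\rho=c^{-1/2}(p-cq)$. From \eqref{sys} we get $\pa_-(p+cq)=(\ell_t+c_x)cq-\mu cr$, and hence
\begin{equation}\label{rho}
\pa_-\rho=c_x\rho-\frac12(\ell_t+c_x)\wt\rho-\frac\mu2(\rho-\wt\rho)+\mu c^{\frac12}z.
\end{equation}
The normalization by $c^{-1/2}$ has removed the term $\ell_t\rho$.

Let $X(\xi,\cdot)$ be the characteristic given by $X_t=-c(\Th(X,t))$ and $X(\xi,t_0)=\xi$. By \eqref{osc1},
\begin{equation}\label{jac}
e^{-Cm(I)}\le X_\xi\le e^{Cm(I)}\qquad\mbox{on } I.
\end{equation}
With all suprema understood as essential ones, we put $f^*(\xi):=\sup_{t\in I}|f(X(\xi,t),t)|$ and
\begin{align*}
|f|_I&:=\|f^*\|_2, &
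[F]_I&:=\Big\|\int_I|F(X(\cdot,t),t)|\,dt\Big\|_2,\\
\langle f\rangle_I&:=\big\|\sup_{t\in I}|f(\cdot,t)|\big\|_2, &
\omega_I(f)^2&:=\sup_\xi\int_I\wt f^{\,2}(X(\xi,t),t)\,dt.
\end{align*}
Integration along characteristics, \eqref{jac} and Minkowski's inequality show that
\begin{equation}\label{triv}
\begin{array}{ll}
\|f\|_{L^\infty(I;L^2)}\le C|f|_I, & |f|_I\le\|f(\cdot,t_0)\|_2+[\pa_-f]_I,\\[1mm]
[F]_I\le C\|F\|_{L^1(I;L^2)}, & \|fF\|_{L^1(\T\times I)}\le C|f|_I[F]_I.
\end{array}
\end{equation}
The next lemma expresses that the two families of characteristics and the vertical lines are mutually transversal.

\begin{lem}\label{trans}
With $J$ running over intervals in $\mathbb R$, we have
\begin{equation}\label{t1}
\omega_I(f)^2+\sup_x\int_If^2(x,t)\,dt\le C\sup_{|J|\le C|I|}\int_J(f^*)^2\le C|f|_I^2.
\end{equation}
Moreover,
\begin{equation}\label{t2}
\begin{array}{c}
\|f\wt w\|_{L^2(\T\times I)}\le C|f|_I|w|_I,\qquad
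\|fw\|_{L^2(\T\times I)}\le C|f|_I\langle w\rangle_I,\\[1mm]
[F\wt f]_I\le C\omega_I(f)\|F\|_{L^2(\T\times I)}.
\end{array}
\end{equation}
\end{lem}
\proof
Let $\Xi(\cdot,t)$ be the inverse of $X(\cdot,t)$. Then $\Xi_t=c\,\Xi_x$ and $|f(x,t)|\le f^*(\Xi(x,t))$. The maps $t\mapsto\Xi(x,t)$ and $t\mapsto\Xi(-X(\xi,t),t)$ have derivatives $c\,\Xi_x$ and $2c\,\Xi_x$, respectively, and these lie in $[\frac1C,C]$. Substitution gives \eqref{t1}.

For \eqref{t2} we integrate first in time and use \eqref{t1}, along characteristics in the first and third inequality and along vertical lines in the second.
\qed

\begin{lem}\label{short}
We have $|\rho|_I+\langle z\rangle_I+[\pa_-\rho]_I\le CE(t_0)^{1/2}$. In particular, $E\le CE(t_0)$ on $I$.
\end{lem}
\proof
Let $Z:=|\rho|_I+\langle z\rangle_I$, which is finite. We estimate $\ell_t\wt\rho$ by the last inequality in \eqref{t2}, and all other terms in \eqref{rho} in $L^1(I;L^2)$ using \eqref{osc1}. This gives
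\[
[\pa_-\rho]_I+\|z_t\|_{L^1(I;L^2)}\le C(|I|+m(I))Z,
\]
so that $Z\le CE(t_0)^{1/2}+C(|I|+m(I))Z$. The claim follows if $|I|+m(I)$ is below a constant depending on $M$ and $K$.

A general $I$ splits into a bounded number of such intervals, and by \eqref{jac} relabeling the characteristics changes the norms only by bounded factors.
\qed

We can now integrate $\Th_t$ against quadratic expressions for which only $L^1$ bounds are available.

\begin{lem}\label{quad}
For each $f\in C^0([0,M])$ there is $C>0$ such that for $\mathcal Q\in\{q^2,qz,z^2\}$,
\[
\Big|\int_I\io f(\Th)\Th_t\,\mathcal Q\Big|\le C\big(m(I)+\osc_{\Om\times I}\Th\big)E(t_0).
\]
\end{lem}
\proof
The integrands are even, so we may integrate over $\T$. We have $2c^{1/2}q=\rho-\wt\rho$. By Lemmas \ref{trans} and \ref{short}, the products $\rho\wt\rho$, $\rho z$ and $\wt\rho z$ are bounded in $L^2(\T\times I)$ by $CE(t_0)$, so they contribute at most $Cm(I)E(t_0)$. By reflection, it remains to treat $f(\Th)\Th_tz^2$ and $\frac fc(\Th)\Th_t\rho^2$.

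Let $\Phi$ be a primitive of $f$, or of $f/c$ respectively, which vanishes at some value attained by $\Th$ in $\Om\times I$. Then $|\Phi(\Th)|\le C\osc_{\Om\times I}\Th$, and
\begin{align*}
\int_I\int_\T\Phi_tz^2&=\int_\T\Phi z^2\Big|_{t_0}^{t_1}-\frac2b\int_I\int_\T\Phi zr,\\
\int_I\int_\T\Phi_t\rho^2&=\int_\T\Phi\rho^2\Big|_{t_0}^{t_1}-2\int_I\int_\T\Phi\rho\,\pa_-\rho+\int_I\int_\T(c\Phi)_x\rho^2.
\end{align*}
As $(c\Phi)_x=O(\Th_x)$, the claim follows from \eqref{osc1}, \eqref{triv} and Lemma \ref{short}.
\qed

\begin{lem}\label{decay}
There exist $\kappa_1>0$, which depends on $M$ but not on $K$, and $C>0$ such that for all $t\in(0,T)$,
\begin{gather}
E(t)\le CE(0)e^{-\kappa_1t},\qquad \io\Th(\cdot,t)\le\io\Th_0+CE(0),\label{d1}\\
\int_0^t\io\Th_t^2+\frac D2\io\Th_x^2(\cdot,t)\le\frac D2\io\Th_{0x}^2+CE(0).\label{d2}
\end{gather}
\end{lem}
\proof
For integers $j\ge0$ with $j+1<T$, let $m_j:=m((j,j+1))$. By \eqref{H}, \eqref{osc1} and Lemmas \ref{short} and \ref{quad},
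\[
H(j+1)+\kappa_0\int_s^{j+1}H\le H(s)+Cm_jH(j)\qquad\mbox{for all } s\in[j,j+1).
\]
In particular, $H(s)\ge H(j+1)-Cm_jH(j)$. Inserting this into the case $s=j$, we find that
\[
(1+\kappa_0)H(j+1)\le(1+Cm_j)H(j)\le\Big(1+\frac{\kappa_0}2\Big)(1+Cm_j^2)H(j).
\]
Since $\sum m_j^2\le K^2$, iteration and Lemma \ref{short} give the first inequality in \eqref{d1}. The second follows because $\frac d{dt}\io\Th=\io h\le CE$.

Testing the heat equation by $\Th_t$ gives \eqref{d2} with $\int_0^t\io\Th_th$ in place of $CE(0)$. By Lemma \ref{quad} on the intervals $(j,j+1)\cap(0,t)$, this term is at most $C\sum_{j<t}E(j)\le CE(0)$.
\qed

\section{Second-order estimates. A criterion for global stabilization}\label{s4}

We retain \eqref{hyp} and the notation of Section \ref{s3}. We now assume $t_0>0$, and constants may also depend on $E(0)$. Let
\begin{gather*}
P:=\rho_x,\qquad U:=|\rho|+|\wt\rho|+|z|,\qquad k:=1+|\Th_t|+|\Th_x|,\\
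\eps:=E(t_0)^{\frac12},\qquad N:=|P|_I+\langle z_x\rangle_I+\eps.
\end{gather*}
Then $\eps\le C$ by \eqref{d1}, and both $\pa_-\rho$ and $\pa_+\wt\rho$ are $O(kU)$. By Lemma \ref{short} and the Gagliardo--Nirenberg inequality,
\begin{equation}\label{GN}
\|U\|_2\le C\eps\qquad\mbox{and}\qquad\|U\|_\infty^2\le C\eps N\le CN^2\qquad\mbox{on }\overline I.
\end{equation}
Differentiating \eqref{rho} and using $(\wt\rho)_x=-\wt P$, we obtain
\begin{equation}\label{P}
\pa_-P=2c_xP+\frac12(\ell_t+c_x)\wt P+c_{xx}\rho-\frac12(\ell_{xt}+c_{xx})\wt\rho-\frac\mu2(P+\wt P)+\mu(c^{\frac12}z)_x.
\end{equation}
As $t_1<\tm$, the right-hand side lies in $L^1(I;L^2)$. Thus \eqref{P} can be integrated along almost every characteristic. Since also $z_{xt}\in L^\infty(I;L^2)$, the number $N$ is finite.

The critical term in \eqref{P} contains $\Th_{xt}$, for which we need a bound that is linear in $N$.

\begin{lem}\label{txt}
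We have $\|\Th_{xt}\|_{L^2(\T\times I)}\le C\big(N+\|\Th_t(\cdot,t_0)\|_2\big)$.
\end{lem}
\proof
We split $h=h_1+h_2$ with
\[
h_1:=\frac a4c(\rho^2+\wt\rho^{\,2})+ac^2z^2,\qquad
h_2:=-\frac a2c\rho\wt\rho-ac^{\frac32}z(\rho-\wt\rho).
\]
Accordingly, $\Th=\Th_1+\Th_2$, where $\Th_{it}=D\Th_{ixx}+h_i$ in $\T\times I$ and $\Th_2(\cdot,t_0)=0$. Note that $\|U^2\|_2\le CN$ by \eqref{GN}.

Up to reflection, $h_{2x}$ consists of bounded multiples of $P\wt\rho$, $Pz$, $\rho z_x$ and $\Th_xU^2$. Testing the equation for $\Th_{2x}$ by $\Th_{2xt}$, and using \eqref{t2}, \eqref{osc1} and Lemma \ref{short}, we get
\[
\|\Th_{2xt}\|_{L^2(\T\times I)}\le\|h_{2x}\|_{L^2(\T\times I)}\le CN.
\]
For $h_1$ we use the equations for $\rho$, $\wt\rho$ and $z$ to write
\[
h_{1t}=\frac a4\big(c^2(\rho^2-\wt\rho^{\,2})\big)_x+O(kU^2).
\]
Since $L^1(\T)\hookrightarrow H^{-1}(\T)$ and $\|k\|_{L^2(\T\times I)}\le C$, this gives $\|h_{1t}\|_{L^2(I;H^{-1})}\le CN$. The function $\Th_{1t}$ solves the heat equation with source $h_{1t}$ and initial value $(\Th_t-h_2)(\cdot,t_0)$. The basic energy estimate therefore bounds $\|\Th_{1xt}\|_{L^2(\T\times I)}$ as claimed.
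\qed

Lower order corrections make the damping in the equations for $P$ and $z_x$ diagonal. We let
\[
V:=P+\frac\mu{4c}\wt\rho+\mu c^{-\frac12}z,\qquad W:=bz_x-\frac p{c^2},\qquad n(t):=\|V(\cdot,t)\|_2+\|W(\cdot,t)\|_2.
\]

\begin{lem}\label{step}
Let $\kappa_2:=\min\{\frac\mu2,\frac1b\}$ and
\[
\zeta:=m(I)+\omega_I(\rho)+|I|\eps^2,\qquad B:=\eps+\omega_I(\rho)\|\Th_t(\cdot,t_0)\|_2.
\]
There exist $\zeta_0>0$ and $C>0$ such that whenever $\zeta\le\zeta_0$,
\[
N\le C(n(t_0)+B)\qquad\mbox{and}\qquad n(t_1)\le\big(e^{-\kappa_2|I|}+C\zeta\big)n(t_0)+CB.
\]
\end{lem}
\proof
We have
\begin{gather*}
\pa_-\wt\rho=2c\wt P+O(kU),\qquad \pa_-z=-cz_x+O(U),\\
\Big(\frac p{c^2}\Big)_t=q_x+O(kU),\qquad bz_{xt}=q_x-z_x.
\end{gather*}
Moreover, $c_{xx}=O(|\Th_t|+U^2+\Th_x^2)$ by the heat equation. Hence \eqref{P} yields
\[
\pa_-V+\frac\mu2V=F_1,\qquad W_t+\frac1bW=F_2,
\]
where $F_2=O(kU)$ and
\[
F_1=\frac12\ell_t\wt P-\frac12\ell'\,\Th_{xt}\wt\rho+O\big(|\Th_x|(|P|+|\wt P|)\big)+O\big((k+\Th_x^2+|\Th_x\Th_t|+U^2)U\big).
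\]
By Lemmas \ref{trans} and \ref{txt}, the first two terms contribute at most
\[
Cm(I)N+C\omega_I(\rho)\big(N+\|\Th_t(\cdot,t_0)\|_2\big)
\]
to $[F_1]_I$. By \eqref{osc1}, \eqref{GN} and $m(I)\le K$, the remaining terms and $F_2$ are bounded in $L^1(I;L^2)$ by $C\eps+C(m(I)+|I|\eps^2)N$. Therefore
\[
R:=[F_1]_I+\|F_2\|_{L^1(I;L^2)}\le C(\zeta N+B).
\]
We integrate the equation for $V$ along characteristics and that for $W$ along vertical lines. In view of \eqref{jac} and \eqref{GN}, this gives
\[
N\le C(n(t_0)+R+\eps)+C\sqrt{\eps N}
\qquad\mbox{and}\qquad
n(t_1)\le e^{Cm(I)}\big(e^{-\kappa_2|I|}n(t_0)+R\big).
\]
For small $\zeta$, the occurrences of $N$ on the right of the first inequality can be absorbed, and both claims follow.
\qed

We arrive at the criterion to which Theorems \ref{T1} and \ref{T3} will be reduced.

\begin{prop}\label{crit}
Assume \eqref{gamma} and \eqref{init}, and suppose that $\int_0^{\tm}\io\Th_t^2<\infty$. Then $\tm=\infty$. If in addition $\Th\le M$ in $\Om\times(0,\infty)$, then \eqref{dec} holds with some $\kappa>0$ which depends on the solution only through $M$.
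\end{prop}
\proof
Suppose that $\tm<\infty$. Then $\Th$ is bounded by \eqref{osc1}, so \eqref{hyp} holds with $T=\tm$.

Fix an interval $I_0=(t_\star,\tm)$ of length at most $2$. By Lemma \ref{short} and monotone convergence, the function $\rho^*$ formed on $I_0$ belongs to $L^2(\T)$. For $I\subset I_0$ we may use this fixed function in \eqref{t1}. By absolute continuity of the integral, $\omega_I(\rho)\to0$ as $t_0\nearrow\tm$, uniformly in $t_1$.

We can thus fix $t_0$ such that $\zeta\le\zeta_0$ for all $t_1\in(t_0,\tm)$. Lemma \ref{step} then bounds $\rho$ and $z$ in $W^{1,2}$ up to time $\tm$. Since $\|\Th_x\|_2$ is bounded by \eqref{d2}, we have
\begin{equation}\label{conv}
\|u_x\|_{W^{1,2}}+\|u_t\|_{W^{2,2}}+\|u_{tt}\|_{W^{1,2}}\le C\|(p,q,z)\|_{W^{1,2}}\le C\|(\rho,z)\|_{W^{1,2}},
\end{equation}
where $C$ may now also depend on $\Th_0$.

It follows that $r$ is bounded, and that $r_t=p_x-(\mu+\frac1b)r$ is bounded in $L^2(\Om)$. Hence $h_t\in L^2(\Om\times(t_0,\tm))$. The heat semigroup maps $L^2$ to $L^\infty$ with norm at most $C(1+t^{-1/4})$, so Duhamel's formula for $\Th_t$ shows that $\Th_t$ is bounded. Then so is $\Th_{xx}=(\Th_t-h)/D$, which contradicts \eqref{ext}.

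Now let $\tm=\infty$ and $\Th\le M$. We choose $t_j\in(j,j+\frac12)$ such that $\|\Th_t(\cdot,t_j)\|_2\le C$, and we consider $I=(t_j,t_{j+1})$. By \eqref{t1} and Lemmas \ref{short} and \ref{decay}, we have $\zeta\to0$ as $j\to\infty$, and $B\le Ce^{-\kappa_1j/2}$. So for all large $j$,
\[
n(t_{j+1})\le e^{-\kappa_2/4}n(t_j)+Ce^{-\kappa_1j/2}.
\]
Thus $n(t_j)$ decays exponentially, at a rate determined by $\kappa_1$ and $\kappa_2$, and by Lemma \ref{step} so does $N$. In view of \eqref{conv}, this proves the part of \eqref{dec} concerning $u$.

Finally, $\|h\|_1\le Ce^{-\kappa_1t}$, so the mean $\overline\Th$ of $\Th$ converges exponentially to some $\Th_\infty\ge0$. With $\lambda_1:=D\pi^2/L^2$, Duhamel's formula gives
\[
\|\Th-\overline\Th\|_\infty\le Ce^{-\lambda_1t}+C\int_0^t\big(1+(t-s)^{-\frac12}\big)e^{-\lambda_1(t-s)}e^{-\kappa_1s}ds,
\]
which completes the proof.
\qed

\section{Data of small energy. Proof of Theorem \ref{T1}}

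The constants in Lemma \ref{decay} may be large, but they multiply $E(0)$. This closes the argument.

\medskip\noindent
{\sc Proof} of Theorem \ref{T1}.\quad
Let
\[
K^2:=\frac D2\Lambda^2+2,\qquad M:=1+\frac{\sqrt L\,\Lambda+1}L+\sqrt L\Big(\Lambda^2+\frac2D\Big)^{\frac12}.
\]
Then $\Th_0<M$, so there is a maximal $T\in(0,\tm]$ for which \eqref{hyp} holds.

As $E(0)\le C\nu$ by \eqref{small}, we can choose $\nu$ so small that the terms $CE(0)$ in \eqref{d1} and \eqref{d2} are at most $1$. Then $m((0,T))^2\le K^2-1$, and on $(0,T)$ we have
\[
\Th\le\frac1L\io\Th+\sqrt L\,\|\Th_x\|_{L^2(\Om)}\le M-1.
\]
By continuity $T=\tm$, and Proposition \ref{crit} applies.
\qed

\section{Blow-up at large strains. Proof of Theorem \ref{T2}}

In this section $\gamma$ is as in Theorem \ref{T2}. We fix $T>0$, without loss of generality with $T\le1$, and we suppose that $\tm>T$. All constants are independent of the initial data.

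We first show that a nearly frozen strain generates heat at a rate comparable to $\gamma$.

\begin{lem}\label{heat}
There exist $C_0,C_1>0$ such that for each $\lambda_\star>0$, the set
\[
G:=\Big\{x\in\Om\ \Big|\ |u_{0x}(x)|\ge\lambda_\star\mbox{ and }\int_0^T|u_{xt}(x,t)|\,dt\le\tfrac12|u_{0x}(x)|\Big\}
\]
has the following properties.

i) We have $\int_{\Om\setminus G}u_{0x}^2\le L\lambda_\star^2+4C_0$.

ii) Let $x\in G$, and let $I\subset(0,T)$ be an interval of length $s$. If $\Th(x,\cdot)\ge\lambda\ge0$ on $I$ and $\lambda_\star\gamma(\lambda)s^{5/2}\ge8C_1$, then
\[
\int_Ih(x,t)\,dt\ge\frac{\gamma(\lambda)s}{32b}\,u_{0x}^2(x).
\]
\end{lem}
\proof
Following \cite{W}, we let $\Psi(\xi):=\int_\xi^\infty\frac{d\sigma}{\gamma(\sigma)}$. This function is positive and convex, so that $\frac d{dt}\io\Psi(\Th)\le-b\io u_{xt}^2$. Hence
\begin{equation}\label{uxt}
\int_0^T\io u_{xt}^2\le C_0:=\frac{L\Psi(0)}b.
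\end{equation}
Outside $G$ we have $u_{0x}^2\le\lambda_\star^2+4\int_0^Tu_{xt}^2\,dt$, and this gives i).

For ii), choose $\chi\in C_0^\infty(I)$ with $0\le\chi\le1$, $\int\chi\ge\frac s2$ and $s|\chi'|+s^2|\chi''|\le C$. We integrate the first equation in \eqref{0} over $(0,x)$ and test by $\chi$. By the Poincar\'e inequality and \eqref{uxt},
\[
\Big|\int_I\chi\,\gamma(\Th)(u_x+bu_{xt})(x,t)\,dt\Big|
=\Big|\int_I(\tau\chi''-\alpha\chi')\int_0^xu_t(y,t)\,dy\,dt\Big|\le C_1s^{-\frac32}.
\]
Let $\Gamma:=\int_I\chi\,\gamma(\Th(x,t))\,dt$, so that $\Gamma\ge\frac12\gamma(\lambda)s$. Since $x\in G$, the function $u_x(x,\cdot)$ has constant sign and modulus at least $\frac12|u_{0x}(x)|$. The Cauchy--Schwarz inequality therefore yields
\[
\frac12|u_{0x}(x)|\,\Gamma\le C_1s^{-\frac32}+\Big(b\,\Gamma\int_Ih(x,t)\,dt\Big)^{\frac12}.
\]
By assumption $C_1s^{-3/2}\le\frac14|u_{0x}(x)|\Gamma$. Thus $\int_Ih(x,t)\,dt\ge u_{0x}^2(x)\Gamma/(16b)$.
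\qed

\noindent
{\sc Proof} of Theorem \ref{T2}.\quad
For $j\ge0$ let
\[
\lambda_j:=2^j-1,\qquad \gamma_j:=\gamma(\lambda_j),\qquad s_j:=\delta\Big(\frac{2^j}{\gamma_j}+\gamma_j^{-\frac25}\Big).
\]
By monotonicity of $\gamma$ we have $s_{j+1}\le2s_j$ and $\sum_{j\ge1}2^j/\gamma_j\le2\Psi(0)$. In particular $\gamma_j\ge2^j/C$, so $(s_j)$ is summable. We fix $\delta>0$ such that $2\sum s_j<\min\{T,L^2\}$, and we let $\lambda_\star:=8C_1\delta^{-5/2}$. Then $\lambda_\star\gamma_js_j^{5/2}\ge8C_1$ for all $j$.

For intervals $J$ put $\Sigma(J):=\int_{J\cap G}u_{0x}^2$. Bisecting $\Om$ repeatedly, and always keeping a half which carries at least half of the mass, we find $x_0\in\bom$ such that
\[
\Sigma(J_j)\ge\frac{\sqrt{s_j}}{2L}\,\Sigma(\Om)\quad\mbox{for all } j,
\qquad\mbox{where } J_j:=\Om\cap(x_0-\sqrt{s_j},x_0+\sqrt{s_j}).
\]
Let $t_0:=0$, $t_{j+1}:=t_j+2s_j$ and $I_j:=(t_j,t_j+s_j)\subset(0,T)$. We claim that if $\Sigma(\Om)$ is large enough, then
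\begin{equation}\label{ind}
\Th\ge\lambda_j\quad\mbox{in } J_j\times I_j\qquad\mbox{for all } j\ge0.
\end{equation}
This is trivial for $j=0$. Assume it for some $j$, and let $(x,t)\in J_{j+1}\times I_{j+1}$. For $(y,t')\in J_j\times I_j$ we have $s_j\le t-t'\le4s_j$ and $|x-y|\le3\sqrt{s_j}$. The Neumann heat kernel dominates the Gaussian kernel, so Duhamel's formula and Lemma \ref{heat}\,ii) give
\[
\Th(x,t)\ge\frac1{C\sqrt{s_j}}\int_{J_j\cap G}\int_{I_j}h
\ge\frac{\gamma_js_j}{C_2}\,\Sigma(\Om)\ge\frac{\delta\,2^j}{C_2}\,\Sigma(\Om)
\]
with some $C_2>0$ independent of $j$. Hence \eqref{ind} holds if $\Sigma(\Om)\ge2C_2/\delta$. By Lemma \ref{heat}\,i), this is the case whenever
\[
\io u_{0x}^2\ge K_T:=\frac{2C_2}\delta+L\lambda_\star^2+4C_0.
\]
But \eqref{ind} contradicts the boundedness of $\Th$ in $\bom\times[0,T]$. Therefore $\tm\le T$, and $\int_0^{\tm}\io\Th_t^2=\infty$ by Proposition \ref{crit}.
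\qed

\section{Large data in softening materials. Proof of Theorem \ref{T3}}

Let $\gamma$ be as in Theorem \ref{T3}. Constants may now depend on the initial data, but not on time. Since $0<c_\infty:=\inf c\le c\le c(0)$, Lemma \ref{lyap} applies on $(0,\tm)$.

Put $g:=-\ell'=\frac{|\gamma'|}{2\gamma}$. By \eqref{conc}, $g^{-\theta}$ is positive and concave on $[0,\infty)$. It is therefore nondecreasing and grows at most linearly, so that
\begin{equation}\label{g}
g'\le0,\qquad gg''\ge(1+\theta)g'^2,\qquad g(\xi)\ge\frac1C(1+\xi)^{-\frac1\theta}.
\end{equation}
We work with the quantities
\[
F:=\io g\Th_x^2,\qquad S:=\io g\Th_t^2,\qquad Q:=\io\frac{g'^2}g\Th_x^4,\qquad \beta:=\io\big(gh+g^2\Th_x^2\big).
\]
The restriction $\theta>\frac12$ is used in the following testing procedure.

\begin{lem}\label{soft}
We have $\int_0^{\tm}\beta<\infty$ and $Q\le CS$. Moreover,
\begin{equation}\label{coer}
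\io g\Th_th\ge\theta_0S+\frac D2\frac{dF}{dt},\qquad\mbox{where }\theta_0:=1-\frac3{2(1+\theta)}>0.
\end{equation}
\end{lem}
\proof
The first claim follows from $g'\le0$ and the identity
\[
\frac d{dt}\io c^2=-2\io c^2gh-D\io c^2(4g^2-2g')\Th_x^2.
\]
Next, let $J:=\io|g'|\Th_x^2\Th_t$. Inserting $h=\Th_t-D\Th_{xx}$ and integrating by parts, we obtain
\[
\io g\Th_th=S+\frac D2\frac{dF}{dt}-\frac D2J.
\]
Because $\Th_t\ge D\Th_{xx}$, it follows from \eqref{g} and the Cauchy--Schwarz inequality that
\[
\frac{D(1+\theta)}3Q\le\frac D3\io g''\Th_x^4=D\io|g'|\Th_x^2\Th_{xx}\le J\le\sqrt{QS}.
\]
Thus $\sqrt Q\le\frac3{D(1+\theta)}\sqrt S$ and $DJ\le\frac3{1+\theta}S$, which proves the remaining claims.
\qed

We next bound the strain pointwise. For $t\in(0,\tm)$ let
\[
A(t):=\sup_{\Om\times(0,t)}z^2,\qquad \mathcal G(t):=1+\sup_{(0,t)}(E+F)+\int_0^t(E+S).
\]

\begin{lem}\label{side}
We have $A(t)\le C\mathcal G(t)$ for all $t\in(0,\tm)$.
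\end{lem}
\proof
By \eqref{sys}, and since $c^2q^2=\frac ha+c^2z(2q-z)$,
\[
(pq)_t=\frac12(p^2+c^2q^2)_x-\frac1ag\Th_xh-g\Th_xc^2z(2q-z)-\mu pr.
\]
Here $g\Th_xh=g\Th_x\Th_t-\frac D2(g\Th_x^2)_x+\frac D2g'\Th_x^3$. Hence $w:=\frac12(p^2+c^2q^2)+\frac D{2a}g\Th_x^2$ satisfies
\[
w_x=(pq)_t+\mu pr+\frac1ag\Th_x\Th_t+\frac D{2a}g'\Th_x^3+g\Th_xc^2z(2q-z).
\]
By Lemma \ref{soft},
\[
\io g|\Th_x\Th_t|+\io|g'||\Th_x|^3\le\sqrt{FS}+\sqrt{FQ}\le C(F+S),
\]
and the last summand of $w_x$ has $L^1(\Om)$ norm at most $C\sqrt{A\beta E}$. For any interval $I\subset(0,t)$ with $|I|\le1$, the embedding $W^{1,1}(\Om)\hookrightarrow L^\infty(\Om)$ therefore gives
\[
\sup_{x\in\Om}\int_Iq^2\le C\Big\|\int_Iw\Big\|_{W^{1,1}(\Om)}\le C\mathcal G(t)+C\sqrt{A(t)\mathcal G(t)}.
\]
We now use the representation
\[
z(\cdot,t)=e^{-\frac tb}u_{0x}+\frac1b\int_0^te^{-\frac{t-s}b}q(\cdot,s)\,ds
\]
and split the integral into intervals of length at most one. This yields $A\le C\mathcal G+C\sqrt{A\mathcal G}$, and the claim follows.
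\qed

\begin{lem}\label{G}
The function $\mathcal G$ is bounded on $(0,\tm)$.
\end{lem}
\proof
For $\lambda>0$ to be fixed below, let
\[
t_\lambda:=\sup\Big(\{0\}\cup\big\{t\in(0,\tm)\ \big|\ \min\nolimits_{\bom}\Th(\cdot,t)<\lambda\big\}\Big).
\]
The minimum of $\Th$ is nondecreasing in time. For $t>1$, positivity of the heat kernel gives
\[
\min_{\bom}\Th(\cdot,t)\ge\frac1C\io\Th(\cdot,t-1)\ge\frac1C\int_0^{t-1}\io h.
\]
Consequently,
\begin{equation}\label{early}
\int_0^{(t_\lambda-1)_+}\io h\le C\lambda,
\end{equation}
also when $t_\lambda=\infty$.

Let $\bar c(t):=c(0)$ for $t<t_\lambda$ and $\bar c(t):=c(\lambda)$ for $t\ge t_\lambda$, so that $\bar c\ge c(\Th)$. The functional
\[
\mathcal F:=H+\frac{1+\mu b}2\io(\bar c^2-c^2)z^2+\frac D{2a}F
\]
is comparable to $E+F$, and its only possible jump, at $t_\lambda$, is downward. Observe that
\[
cc_t(q^2+\mu bz^2)-(1+\mu b)cc_tz^2=-g\Th_tc^2(r^2+2rz)=-\frac1ag\Th_th-2g\Th_tc^2rz.
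\]
Thus by \eqref{H} and \eqref{coer}, with some $\kappa_3>0$ independent of $\lambda$,
\[
\frac{d\mathcal F}{dt}+\kappa_3E+\frac{\theta_0}aS\le-2\io g\Th_tc^2rz+\frac{1+\mu b}b\io(\bar c^2-c^2)zr.
\]
The first term on the right is at most $\frac{\theta_0}{2a}S+CA\beta$.

As to the second, for $t>t_\lambda$ we have $0\le\bar c^2-c^2\le c(\lambda)^2-c_\infty^2$. We fix $\lambda$ so large that this term is then at most $\frac{\kappa_3}2E$. For $t<t_\lambda$, Young's inequality bounds it by $\frac{\kappa_3}2E+C\io h$.

We integrate in time, and use Lemma \ref{side}, \eqref{early} and $\io h\le C\mathcal G$. This gives
\[
\mathcal G(t)\le C+C\int_0^t\Big(\beta(s)+{\bf 1}_{(t_\lambda-1,t_\lambda)}(s)\Big)\mathcal G(s)\,ds,
\]
where the indicator function is absent if $t_\lambda=\infty$. The weight is integrable over $(0,\tm)$ by Lemma \ref{soft}, so Gronwall's lemma applies.
\qed

\noindent
{\sc Proof} of Theorem \ref{T3}.\quad
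By Lemma \ref{G} we have $\int_0^{\tm}\io h\le C\int_0^{\tm}E<\infty$. Hence $\io\Th$ is bounded, and so is $\min_{\bom}\Th$.

The function $\Phi(\xi):=\int_0^\xi\sqrt g$ satisfies $\|\Phi(\Th)_x\|_2^2=F\le C$, so $\Phi(\Th)$ is bounded. By \eqref{g} and $\theta>\frac12$, we have $\Phi(\xi)\to\infty$ as $\xi\to\infty$. Therefore $\Th\le M$ in $\Om\times(0,\tm)$ for some $M>0$. It follows that
\[
g(M)\int_0^{\tm}\io\Th_t^2\le\int_0^{\tm}S<\infty,
\]
and Proposition \ref{crit} yields $\tm=\infty$ and \eqref{dec}.
\qed

\end{document}
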